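# Signaling Games for Log-Concave Distributions: A Short Proof of Existence and Uniqueness of Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazıklı, Sarıtaş, Gezici, Linder and Yüksel proved that the quadratic cheap talk game has exactly one equilibrium with $N$ bins, for every $N$ and every bias, when the source density is log-concave and positive on the real line. We give a short, self-contained proof. It rests on one inequality: shifting a bin to the right by $t$ moves its centroid by at most $t$. Uniqueness follows from the case of equality. Existence follows because best response iterations started from a widely spaced uniform quantizer are monotone and bounded. The proof uses no derivatives, no fixed-point theorem and no induction on $N$, and it treats all biases and all log-concave densities at once. The same method handles semi-unbounded supports, ranks the equilibria by cost, and removes the strict log-concavity assumption from the known convergence theorem for best response iterations.

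**Index Terms.** Cheap talk, signaling games, Nash equilibrium, log-concave density, Lloyd–Max algorithm.

## I. Introduction

In the cheap talk game of Crawford and Sobel [1], an encoder observes a random variable and sends a costless message to a decoder whose objective differs from its own. The conflict of interest forces the encoder to quantize its observation. For unbounded log-concave sources, the resulting equilibria were studied by Kazıklı et al. [2]. This paper gives a simpler proof of their main theorem, [2, Theorem 4].

### A. Problem Definition

The main question is whether an equilibrium with a prescribed number of bins exists, and whether it is unique. We also ask whether additional bins benefit the players, and whether alternating best responses lead to equilibrium.

### B. Preliminaries

The source $M$ has a density $f$. Unless stated otherwise, $f$ is *log-concave with two-sided unbounded support*, meaning that $f>0$ on $\mathbb R$ and $\log f$ is concave. Such an $f$ is continuous. Since $f$ is integrable, $\log f$ has a chord of positive slope and a chord of negative slope. By concavity, both tails of $f$ therefore decay at least exponentially, and $M$ has finite moments.

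When the decoder takes the action $u$, its cost is $(M-u)^2$ and the encoder's cost is $(M-u-b)^2$, where $b\in\mathbb R$ is the bias. Write

$$c(x,y)=\mathbb E[M\mid x<M<y],\qquad -\infty\le x<y\le\infty,$$

and put $c(x,x)=x$ for real $x$.

**Definition 1.** As in [2], an *equilibrium with $N$ bins* consists of edges $-\infty=m_0<m_1<\dots<m_N=\infty$ and actions $u_1,\dots,u_N$ such that

$$u_k=c(m_{k-1},m_k),\qquad k=1,\dots,N, \tag{1}$$

$$m_k=\frac{u_k+u_{k+1}}2+b,\qquad k=1,\dots,N-1. \tag{2}$$

The supremum of those $N$ for which an equilibrium exists is denoted by $N_{\max}(b)$.

The centroid condition (1) is the decoder's best response, and the nearest neighbor condition (2) is the encoder's.

For $N\ge2$, let $S=\{\mathbf m\in\mathbb R^{N-1}:m_1\le\dots\le m_{N-1}\}$, ordered coordinatewise. One round of best responses is the map $T$ given by

$$T_k(\mathbf m)=\frac{c(m_{k-1},m_k)+c(m_k,m_{k+1})}2+b,\qquad k=1,\dots,N-1. \tag{3}$$

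Equilibria with $N$ bins are exactly the fixed points of $T$ with strictly increasing coordinates.

### C. Related Literature

For $b=0$, iterating $T$ is Lloyd's Method I [3], and uniqueness for log-concave sources is due to Trushkin [4] and Kieffer [5]. For a biased encoder and a bounded source, Szalay [6] derives uniqueness from log-concavity. Munif et al. [7] obtain uniqueness, and convergence of a projected best response algorithm, for bounded log-concave sources with a state-dependent bias. Deimen and Szalay [8] allow unbounded sources in a model where the conflict grows with the magnitude of the state.

The tools used below are known.

- The inequality in Lemma 1 is classical, and its differential form is [2, Lemma 3]. We prove it by Chebyshev's covariance argument.
- Comparing two quantizers through the largest displacement of an edge is Kieffer's idea [5], and our uniqueness argument adapts it. Passing equality from one index to the next is the usual discrete maximum principle. A linear version is applied to quantizers in [9].
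- Monotone iteration of best responses on a compact state space, and its use in comparing equilibria, appear in the cheap talk literature in [10], [11] and [12].

On the real line there is no largest or smallest partition from which to start such an iteration. We supply two explicit partitions that play these roles.

### D. Contributions

(i) We prove [2, Theorem 4] in full by a short elementary argument (Theorem 1).

(ii) With the same tools we recover [2, Theorem 5] on semi-unbounded supports (Theorem 2) and the two-sided case of the cost comparison [2, Theorem 7] (Theorem 3).

(iii) We extend the convergence result [2, Theorem 8] to densities that are not strictly log-concave (Theorem 4).

## II. Some Relevant Prior Results

This section is for comparison only. None of its results is used in our proofs.

**Theorem A (Kieffer [5], quadratic case).** *If $b=0$ and the source is log-concave, then (1)–(2) have exactly one solution for each $N$, and Lloyd's Method I converges to it.*

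When $b=0$, the players share a cost, and a minimizer of that cost is an equilibrium. For $b\ne0$ this argument is unavailable, and [2] uses a shooting method in four stages.

1. It proves a differential inequality for centroids, first for smooth densities and then with one-sided derivatives.
2. It treats an outer edge as a parameter and differentiates the other edges and centroids along the recursion (1)–(2).
3. It constructs the equilibrium with two bins by Brouwer's theorem.
4. It passes from $N$ to $N+1$ bins by continuation. This requires tracking where the recursion is solvable while a new edge enters from infinity, in a direction that depends on the sign of $b$.

That proof is written for strictly log-concave densities, and the general case is indicated in a remark. Below, the first stage is replaced by one integral identity, and the other three are not needed.

In its convergence proof, [2] also observes that [5, Lemma 6] makes $T$ strictly decrease distances in the maximum norm when $f$ is strictly log-concave. This gives a second route to uniqueness for such densities. It does not give existence, because $S$ is not compact.

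## III. Nash Equilibria for Log-Concave Sources

### A. Existence and Uniqueness of Equilibria

The following is the main theorem.

**Theorem 1 ([2, Theorem 4]).** *Let $f$ be log-concave with two-sided unbounded support, and let $b\in\mathbb R$. For each $N\ge1$ there is exactly one equilibrium with $N$ bins. In particular, $N_{\max}(b)=\infty$.*

*Proof.* See Section V-A.

For a source supported on a half-line, the finite endpoint of the support replaces $m_0$ or $m_N$ in Definition 1. The sign of the bias then matters.

**Theorem 2 ([2, Theorem 5]).** *Let $f$ be log-concave with support $[m_L,\infty)$. Then $N_{\max}(b)=\infty$ if $b>0$, and $N_{\max}(b)<\infty$ if $b<0$. In both cases there is exactly one equilibrium with $N$ bins for each positive integer $N\le N_{\max}(b)$. For the support $(-\infty,m_U]$, the same holds with the signs of $b$ exchanged.*

*Proof.* See Section V-B.

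### B. Equilibrium Costs

Let $J^{e,N}$ and $J^{d,N}$ be the expected costs of the encoder and the decoder at the equilibrium with $N$ bins.

**Theorem 3.** *Under the assumptions of Theorem 1, both $J^{e,N}$ and $J^{d,N}$ are strictly decreasing in $N$.*

*Proof.* See Section V-C.

### C. Convergence to Equilibria

**Theorem 4.** *Under the assumptions of Theorem 1, for every $N\ge2$ and every $\mathbf m\in S$, the iterates $T^n(\mathbf m)$ converge to the equilibrium with $N$ bins.*

*Proof.* See Section V-D.

**Remark 1.** Theorem 4 covers the Laplace density, which the strictness assumption in [2, Theorem 8] excludes.

## IV. Concluding Remarks

The two halves of Theorem 1 use log-concavity differently. In the uniqueness proof the bias cancels, and the equality case of Lemma 1 shows that two distinct equilibria would force $f$ to be periodic. The existence proof needs only the tail bounds (6), so it applies to every positive density with a finite mean that satisfies them for some $r$. We have not considered equilibria with infinitely many bins, which are also studied in [2].

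## V. Proofs

### A. Proof of Theorem 1

For $N=1$ the only solution is $u_1=\mathbb E[M]$, so let $N\ge2$. We use the convention $\pm\infty+t=\pm\infty$.

Since $f>0$, we have $x<c(x,y)<y$ whenever $x<y$. For $x<y<z$, the number $c(x,z)$ is an average, with positive weights, of $c(x,y)$ and the larger number $c(y,z)$. Hence **$c$ is strictly increasing in each argument**. It is also continuous in its finite arguments: for $x<y$ it is a ratio of integrals, and at $x=y$ continuity follows from $x\le c(x,y)\le y$.

**Lemma 1.** *Let $-\infty\le x<y\le\infty$ and $t>0$. Then*

$$c(x+t,y+t)\le c(x,y)+t. \tag{4}$$

*If equality holds, then $\rho_t(s)=f(s+t)/f(s)$ is constant on $(x,y)$.*

*Proof.* Put $u=c(x,y)$, so that $\int_x^y(s-u)f(s)\,ds=0$. Put $p=\Pr(x+t<M<y+t)>0$. Then

$$
\begin{aligned}
p\,\big(c(x+t,y+t)-t-u\big)&=\int_x^y(s-u)f(s+t)\,ds\\
&=\int_x^y(s-u)\big(\rho_t(s)-\rho_t(u)\big)f(s)\,ds .
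\end{aligned}
$$

Concavity of $\log f$ makes $\rho_t$ nonincreasing, so the last integrand is nonpositive. It is also continuous, so the integral vanishes only if $\rho_t=\rho_t(u)$ throughout $(x,y)$. ∎

**Uniqueness.** Suppose that $(\mathbf m,\mathbf u)$ and $(\mathbf m',\mathbf u')$ are distinct equilibria with $N$ bins. After exchanging them if necessary,

$$t=\max_{1\le k\le N-1}(m_k'-m_k)>0 .$$

Monotonicity of $c$ and Lemma 1 give

$$u_k'=c(m'_{k-1},m'_k)\le c(m_{k-1}+t,m_k+t)\le u_k+t,\qquad k=1,\dots,N. \tag{5}$$

Call the $k$th finite edge *tight* if $m_k'=m_k+t$, and the $k$th bin *tight* if $u_k'=u_k+t$.

- Both bins next to a tight edge are tight. Indeed, by (2), $m_k'-m_k$ is the average of $u_k'-u_k$ and $u_{k+1}'-u_{k+1}$, and by (5) neither exceeds $t$.
- For a tight bin, both inequalities in (5) are equalities. By the first and the strict monotonicity of $c$, its finite edges are tight. By the second and Lemma 1, $\rho_t$ is constant on $(m_{k-1},m_k)$.

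Some edge is tight by the choice of $t$, so every bin is tight. The continuous function $\rho_t$ is therefore constant on $\mathbb R$. The constant is $1$, since $f(\cdot+t)$ and $f$ both integrate to $1$. Thus $M-t$ and $M$ have the same distribution. Taking means gives $t=0$, a contradiction.

**Existence.** The centroids of any $\mathbf m\in S$ satisfy $u_k\le m_k\le u_{k+1}$, so $T$ maps $S$ into $S$. By the properties of $c$, the map $T$ is continuous and order-preserving.

Let $r=\max\{c(0,\infty),\,-c(-\infty,0)\}$. Applying (4) to the intervals $(0,\infty)$ and $(-\infty,-t)$ gives

$$c(t,\infty)\le t+r,\qquad c(-\infty,-t)\ge-t-r\qquad(t\ge0). \tag{6}$$

Take any $L\ge2(r+|b|)$, and define $\underline{\mathbf m}\le\overline{\mathbf m}$ in $S$ by

$$\underline m_k=(k-N)L,\qquad \overline m_k=kL,\qquad k=1,\dots,N-1 .$$

For $k=1,\dots,N$, the $k$th centroid of $\overline{\mathbf m}$ is at most $c((k-1)L,\infty)\le(k-1)L+r$. The $k$th centroid of $\underline{\mathbf m}$ is at least $c(-\infty,(k-N)L)\ge(k-N)L-r$. Substituting in (3),

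$$T_k(\overline{\mathbf m})\le\overline m_k-\tfrac L2+r+b\le\overline m_k,\qquad T_k(\underline{\mathbf m})\ge\underline m_k+\tfrac L2-r+b\ge\underline m_k. \tag{7}$$

Since $T$ preserves order, the sequence $T^n(\overline{\mathbf m})$ is nonincreasing and bounded below by $\underline{\mathbf m}$. By continuity, its limit $\mathbf m\in S$ is a fixed point of $T$.

It remains to check that **every fixed point in $S$ has strictly increasing coordinates**. We have $m_0<m_1$. If $m_{k-1}<m_k$ and $k\le N-2$, then $u_k<m_k\le u_{k+2}$, and so by (2)

$$m_{k+1}-m_k=\tfrac12(u_{k+2}-u_k)>0. \tag{8}$$

Hence $m_1<\dots<m_{N-1}$, and $\mathbf m$ is an equilibrium with $N$ bins. ∎

### B. Proof of Theorem 2

Replacing $(M,b)$ by $(-M,-b)$ if necessary and translating, we may assume that the support is $[0,\infty)$. Thus $m_0=0$. Lemma 1 shifts intervals only to the right, so it holds for $x\ge0$ with the same proof, as do the other properties of $c$. In particular, $c(t,\infty)\le t+r$ for $t\ge0$, where now $r=\mathbb E[M]$. The case $N=1$ is again trivial.

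**Uniqueness.** As before, two distinct equilibria would make every bin tight. But $u_1'=c(0,m_1')<c(t,m_1+t)\le u_1+t$, so the first bin is not tight.

**Existence.** It suffices to find $\mathbf z\in S$ with

$$\mathbf z\ge\mathbf 0,\qquad T(\mathbf z)\ge\mathbf z,\qquad T_1(\mathbf z)>0.$$

Indeed, the first half of (7) still holds, and $\mathbf z\le\overline{\mathbf m}$ for large $L$. The iterates $T^n(\mathbf z)$ then increase to a fixed point with $m_1>0=m_0$, which is an equilibrium by (8).

If $b>0$, then $\mathbf z=\mathbf 0$ works for every $N$.

If $b<0$ and there is an equilibrium with $N+1$ bins, delete its last finite edge. This raises the $N$th centroid and leaves the earlier ones unchanged, so the remaining edges form a suitable $\mathbf z$. Hence there is an equilibrium with $N$ bins.

**Finiteness of $N_{\max}(b)$ for $b<0$.** In an equilibrium, put $a_k=u_k-m_{k-1}$, so that $0<a_k\le r$. Condition (2) reads

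$$a_{k+1}=(m_k-u_k)+2|b| .$$

Thus every bin after the first is longer than $2|b|$.

Since $\log f$ is concave and $f$ is integrable, $f$ is nonincreasing on some interval $(K,\infty)$. Fix an integer $j\ge1$ with $2|b|(j-1)\ge K$. For $j<k<N$, the $k$th bin lies to the right of $K$. Its centroid is then at most its midpoint, which gives $a_{k+1}\ge a_k+2|b|$. It follows that $r\ge a_N\ge2|b|(N-1-j)$, and this bounds $N$. ∎

### C. Proof of Theorem 3

By reflection, we may assume $b\ge0$. By (1), the decoder's error has mean zero, so $J^{e,N}=J^{d,N}+b^2$. It is therefore enough to prove $J^{d,N+1}<J^{d,N}$.

For edges $\mathbf z=(z_1,\dots,z_N)$ and actions $\mathbf v=(v_1,\dots,v_{N+1})$, put

$$D(\mathbf z,\mathbf v)=\sum_{k=1}^{N+1}\int_{z_{k-1}}^{z_k}(s-v_k)^2f(s)\,ds,\qquad z_0=-\infty,\quad z_{N+1}=\infty .$$

Let $J(\mathbf z)=\min_{\mathbf v}D(\mathbf z,\mathbf v)$. The minimum is attained at the centroids of $\mathbf z$, so $J$ is continuous. In this proof, $T$ and $\underline{\mathbf m}$ refer to $N+1$ bins.

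**If $T(\mathbf z)\le\mathbf z$, then $J(T(\mathbf z))\le J(\mathbf z)$.** Let $\mathbf v$ be the centroids of $\mathbf z$. Then

$$D(\mathbf z,\mathbf v)-D(T(\mathbf z),\mathbf v)=\sum_{k=1}^N\int_{T_k(\mathbf z)}^{z_k}(v_{k+1}-v_k)(2s-v_k-v_{k+1})f(s)\,ds\ge0,$$

because $T_k(\mathbf z)\ge(v_k+v_{k+1})/2$. Hence $J(T(\mathbf z))\le D(T(\mathbf z),\mathbf v)\le J(\mathbf z)$.

**Adding an edge.** Let $(\mathbf m,\mathbf u)$ be the equilibrium with $N$ bins. Set

$$\mathbf z=(m_1,\dots,m_{N-1},x),\qquad x>\max\{0,\ m_{N-1},\ u_N+r+2b\}.$$

The centroids of $\mathbf z$ satisfy $v_k=u_k$ for $k<N$ and $v_N<u_N$. By (6), $v_{N+1}\le x+r$. Therefore $T(\mathbf z)\le\mathbf z$. Moreover,

$$J(\mathbf z)<D\big(\mathbf z,(u_1,\dots,u_N,u_N)\big)=J^{d,N},$$

since $v_N\ne u_N$.

The iterates $T^n(\mathbf z)$ are nonincreasing. By (7), they stay above $\underline{\mathbf m}$ when $L$ is large. They therefore converge to a fixed point, which by (8) is the equilibrium with $N+1$ bins. Since $J$ does not increase along the sequence, $J^{d,N+1}\le J(\mathbf z)<J^{d,N}$. ∎

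### D. Proof of Theorem 4

In Section V-A, take $L$ so large that $\underline{\mathbf m}\le\mathbf m\le\overline{\mathbf m}$. Then

$$T^n(\underline{\mathbf m})\le T^n(\mathbf m)\le T^n(\overline{\mathbf m})\qquad\text{for all }n.$$

By (7), the two outer sequences are monotone and bounded, so they converge to fixed points of $T$. Both limits are equilibria with $N$ bins by (8), and they coincide by Theorem 1. The middle sequence has the same limit. ∎
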